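\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\epsilon}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mean}{Mean}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Interior asymptotics of Steklov eigenfunctions]{Sharp interior asymptotics for Steklov eigenfunctions on curvilinear polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the interior decay rate of the Steklov eigenfunctions of an arbitrary curvilinear polygon. The rate is $\sigma_j^{-\gamma}$, where $\gamma$ is the minimum over the vertices of $\frac\pi\alpha+p$. Here $\alpha$ is the angle, $p=0$ unless $\frac\pi\alpha$ is an integer, and otherwise $p\in\{1,2,\dots,\infty\}$ is read off from the Taylor series of the two sides. We prove (i) an asymptotic formula for every eigenfunction, whose leading term has this size on a set of indices with bounded gaps, and (ii) that the spectra of two polygons which agree near the boundary differ by $O(j^{-2\gamma})$, with a formula for the mean of the normalized difference. This extends the lower bounds of Galkowski and Wang from one straight, non-exceptional corner to all curvilinear polygons, and removes the $\e$ loss from the eigenfunction upper bound of Galkowski, Malagutti and Wang.
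\end{abstract}

\maketitle

\section{Introduction}

A \emph{curvilinear polygon} is a bounded, connected Lipschitz domain $\PP\subset\mathbb R^2\cong\mathbb C$ whose boundary consists of finitely many closed smooth arcs, the \emph{sides}. We write $\mc V$ for the set of vertices, $\alpha_V\in(0,2\pi)$ for the interior angle at $V$, and $L$ for the perimeter. The angle $\pi$ is allowed, so we may assume that each boundary component contains a vertex. Let $0=\sigma_0<\sigma_1\le\dots$ be the eigenvalues of the Dirichlet-to-Neumann (DtN) map of $\PP$, let $\{\phi_j\}$ be any real orthonormal basis of $L^2(\partial\PP)$ of corresponding eigenfunctions, and let $u_j$ be the harmonic extension of $\phi_j$. Thus
$$
\Delta u_j=0\text{ in }\PP,\qquad \partial_\nu u_j=\sigma_ju_j\text{ on }\partial\PP .
$$

Put $\mu_V:=\pi/\alpha_V>\frac12$. Following~\cite{GW}, we call $V$ \emph{exceptional} if $\mu_V$ is an integer. Near $V$, use coordinates in which $V=0$ and the interior bisector is the positive real axis. Parametrize the boundary as $z(s)$ by signed arclength from $V$, so that
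$$
\frac{dz}{d|s|}=\exp\big(i\sgn(s)\tfrac{\alpha_V}2+i\psi_V(s)\big),\qquad\psi_V(0)=0.
$$
Up to sign, $\psi_V'$ is the curvature. Set $p_V:=0$ if $V$ is not exceptional. If $\alpha_V=\pi/n$, set
$$
p_V:=\sup\big\{p\in\mathbb N:\ \psi_V(s)=g\big(\sgn(s)|s|^n\big)+O(|s|^p)\text{ for some real polynomial }g\big\},
$$
so that $1\le p_V\le\infty$. Define
$$
\gamma:=\min_{V\in\mc V}\,(\mu_V+p_V),\qquad \mc V_*:=\{V:\ \mu_V+p_V=\gamma\}.
$$

Let $G>0$ be the Dirichlet Green function of $-\Delta$ on $\PP$, and let $y_r$ be the point of the bisector at distance $r$ from $V$. The Martin kernel at $V$ is
$$
K_V(x):=\pi\lim_{r\to0}r^{-\mu_V}G(x,y_r).
$$
It is a positive harmonic function vanishing on $\partial\PP\setminus\{V\}$, as one sees by opening the corner conformally~\cite[Theorem 3.9]{Po}.

For a bounded sequence we write $\Mean x_j=\ell$ if
$$
\lim_{N\to\infty}\limsup_{J\to\infty}\Big|\frac1N\sum_{j=J+1}^{J+N}x_j-\ell\Big|=0 .
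$$
This is Lorentz's almost convergence. It implies Ces\`aro convergence to $\ell$. If $\ell>0$, it also implies that $\{j:x_j>\ell/2\}$ is infinite and has bounded gaps.

Our first theorem gives the leading behaviour of every eigenfunction in the interior.

\begin{theorem}\label{t:main}
Let $\PP$ be a curvilinear polygon. Then $\sup_j\|u_j\|_{L^\infty(\PP)}<\infty$. If $\gamma=\infty$, then $u_j=O(\sigma_j^{-\infty})$ in $C^\infty_{\rm loc}(\PP)$. If $\gamma<\infty$, then there are bounded real sequences $X_{j,V}$ and constants $v_V>0$, $V\in\mc V_*$, such that
\begin{gather}
\sigma_j^{\gamma}u_j-\sum_{V\in\mc V_*}X_{j,V}K_V\longrightarrow0\quad\text{in }C^\infty_{\rm loc}(\PP),\label{e:main}\\
\Mean X_{j,V}X_{j,W}=\frac{v_V}{L}\,\delta_{VW}.\label{e:mean}
\end{gather}
The constant $v_V$ depends only on the germ of $\PP$ at $V$. If $V\in\mc V_*$ is not exceptional, one can take
\begin{equation}\label{e:explicit}
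X_{j,V}=\frac{u_j(V)}{\Gamma(1-\mu_V)},\qquad v_V=\frac{\mu_V}{\Gamma(1-\mu_V)^2}.
\end{equation}
\end{theorem}

In particular, $|u_j|\le C\sigma_j^{-\gamma}$ on compact subsets of $\PP$, and at \emph{every} point $x\in\PP$,
$$
\Mean\sigma_j^{2\gamma}u_j(x)^2=\frac{\Psi(x)}L>0,\qquad \Psi:=\sum_{V\in\mc V_*}v_VK_V^2 .
$$
Hence $|u_j(x)|\ge c\sigma_j^{-\gamma}$ on a set of indices with bounded gaps. By the mean value property, the same is true of the $L^2$ norm of $u_j$ on any ball.

For smooth boundaries the decay is superpolynomial~\cite{HL,GPPS}, and what happens without smoothness is asked in~\cite[Open Question 10.5]{CGGS}. The eigenvalues and boundary traces for angles below $\pi$ were described by Levitin, Parnovski, Polterovich and Sher~\cite{LPPS}. The closest results to Theorem~\ref{t:main} are the following two.
\begin{itemize}
\item Galkowski, Malagutti and Wang~\cite{GMW} prove the interior upper bound $C_\e\sigma_j^{-\pi/\alpha_{\max}+\e}$, where $\alpha_{\max}$ is the largest angle.
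\item Galkowski and Wang~\cite[Theorem 1.1]{GW} prove $\limsup_j\sigma_j^{\pi/\alpha}\|u_j\|_{L^2(B)}>0$ for balls $B$. They assume that there is a single corner, that its angle $\alpha$ is not exceptional, and that its sides are straight near the vertex.
\end{itemize}
Theorem~\ref{t:main} removes the $\e$ from the first result and all three assumptions from the second. It also shows that $\pi/\alpha_{\max}$ is not the correct exponent when the largest angle is exceptional. Work in preparation by Deleporte, Lagac\'e-Taylor and Parnovski on the failure of superpolynomial decay for $C^2$ boundaries is reported in~\cite{GW}. We have not seen it, and it may overlap with our results for vertices of angle $\pi$.

\begin{remark}
If $\alpha_V=\pi/n$ with $n\ge2$, then $p_V=1$ exactly when one of the two sides has non-zero curvature at $V$. If $\alpha_V=\pi$, then $p_V$ is the order of the first derivative of the tangent that jumps. Thus $\gamma=3$ for the half-disc and $\gamma=2$ for the stadium. The decay is superpolynomial if and only if every angle has the form $\pi/n$ and the corresponding $\psi_V$ is, to infinite order, a power series in $\sgn(s)|s|^n$.
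\end{remark}

For the domains of~\cite{GW}, the next theorem computes the $\limsup$ and shows that it cannot be replaced by a $\liminf$.

\begin{theorem}\label{t:half}
Suppose that $\PP$ has exactly one vertex $V$, that $V$ is not exceptional, and put $\mu=\mu_V$. Then there is $\mc J\subset\mathbb N$ of density $\frac12$ such that, locally uniformly in $\PP$,
$$
\lim_{j\in\mc J}\sigma_j^{\mu}|u_j|=\sqrt{\frac{2\mu}L}\,\frac{K_V}{|\Gamma(1-\mu)|},\qquad\lim_{j\notin\mc J}\sigma_j^\mu|u_j|=0 .
$$
\end{theorem}

We turn to eigenvalues. Two curvilinear polygons $\PP_0,\PP_1$ have \emph{isometric collars} if there is a homeomorphism between neighbourhoods of $\partial\PP_i$ in $\overline{\PP_i}$ which is locally a rigid motion and maps $\partial\PP_0$ onto $\partial\PP_1$. We identify these neighbourhoods. Let $\Sigma$ be a union of smooth closed curves in the collar, one running alongside each boundary component, with unit normal $\mathbf n$ pointing towards the boundary. Let $K_V^i$ be the Martin kernels of $\PP_i$.

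\begin{theorem}\label{t:gap}
Suppose that $\PP_0$ and $\PP_1$ have isometric collars, and put $\Delta_j:=\sigma_j(\PP_1)-\sigma_j(\PP_0)$. If $\gamma=\infty$, then $\Delta_j=O(j^{-\infty})$. If $\gamma<\infty$, then $\Delta_j=O(j^{-2\gamma})$ and
\begin{equation}\label{e:gap}
\Mean\sigma_j(\PP_0)^{2\gamma}\Delta_j=\frac1L\sum_{V\in\mc V_*}v_V\int_\Sigma\big(K_V^0\partial_{\mathbf n}K_V^1-K_V^1\partial_{\mathbf n}K_V^0\big)\,ds .
\end{equation}
If $\PP_i=\PP\setminus\overline{B(x_i,\delta)}$ for a curvilinear polygon $\PP$ with $\gamma<\infty$, then as $\delta\to0$ this mean equals
\begin{equation}\label{e:holes}
\frac{2\pi}{|\partial\PP|\log(1/\delta)}\big(\Psi(x_1)-\Psi(x_0)+o(1)\big),
\end{equation}
locally uniformly in $x_0,x_1\in\PP$, where $\Psi$ is the function associated with $\PP$.
\end{theorem}

Since $\Psi$ is positive and tends to zero on the open sides, \eqref{e:holes} contains~\cite[Theorem 1.2]{GW}, and shows that the exponent $2\gamma$ is attained after puncturing any polygon with $\gamma<\infty$. The local asymptotics of~\cite{GMW} have error $O(j^{-2\pi/\alpha_{\max}+\e})$. Theorem~\ref{t:gap} has no such loss, but it compares two polygons with each other and not with the Dirac operator of~\cite{GMW}.

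\medskip
\noindent\textbf{Outline of the proof}

\smallskip
The value $u_j(x)$ is the pairing of $\phi_j$ with the Poisson kernel, which behaves like $K_V(x)|s|^{\mu_V-1}$ near $V$. We therefore study the pairing of $\phi_j$ with $|s|^{z-1}$, that is, its Mellin transform at $V$. The DtN map sends $|s|^z$ to a multiple of $|s|^{z-1}$ to leading order, a fact also used in~\cite{GW}. After rescaling by $\sigma_j$, the Mellin transform thus converges to a solution of a difference equation. Liouville's theorem shows that there is one even and one odd solution, and gives the values we need.

These solutions correspond to the classical standing waves on a sloping beach~\cite{Le,Pe}, on which~\cite{LPPS} is based. Mellin representations of them are due to Ehrenmark (see~\cite{Eh} and its references), and the phases found in Section~\ref{s:proofs} agree with the known ones~\cite{LPPS,GMW}. We derive what we use.

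At an exceptional vertex the leading term vanishes. A conformal change of variable straightens the corner up to a boundary density $1+b$, where $b$ vanishes to order $p_V$. The first order effect of $b$ is an alternating sum of products of cotangents. We show in Appendix~\ref{a:sum}, by passing to Galois conjugates, that this sum is never zero.

The means come from a local Weyl law, which follows from Parseval's identity. For Theorem~\ref{t:gap} we borrow from~\cite{GW} the linear interpolation between the two DtN maps, but we differentiate individual eigenvalues instead of a trace.

\section{Harmonic functions near a corner}

Let $\varrho$ be the distance to $\mc V$. We write $S^\beta$ for the Fr\'echet space of functions, smooth away from $\mc V$, with $|\partial^kf|\le C_k\varrho^{\beta-k}$ for all $k$. We use this notation on $\partial\PP$, on $\overline\PP$, and locally near a vertex. Let $\chi=\chi_V$ be a cutoff to a small neighbourhood of $V$ which equals $1$ near $V$ and is even in $s$ on the boundary. We drop the subscript $V$ when the vertex is fixed. The letter $\e$ denotes small positive constants.

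We make two conventions. If $\gamma=\infty$, we replace $\gamma$ by an arbitrary large number and set $\mc V_*=\emptyset$. We put $p=p_V$ if $p_V<\infty$, and otherwise let $p$ be any integer larger than $\gamma$. Thus $\gamma\le\mu+p$ at every vertex, with equality exactly on $\mc V_*$.

\subsection{A conformal coordinate}

The \emph{model rays} are $\zeta=|t|e^{i\sgn(t)\alpha/2}$, $t\in\mathbb R$.

\begin{lemma}\label{l:coord}
There is a conformal map $z=Z(\zeta)$, defined near $0$ in a sector of opening larger than $\alpha$, with $Z(0)=0$ and $Z'(0)=1$, such that the following holds for all $\kappa<p+1$. In the coordinate $\zeta$, the boundary has a parametrization $t\mapsto|t|e^{i\sgn(t)\alpha/2}+S^{\kappa+1}$, along which $s=t+S^{1+1/2}$ and $|Z'|=1+b+S^\kappa$. Here $b=0$ if $p_V\in\{0,\infty\}$. Otherwise $\alpha=\pi/n$ and
$$
b(t)=\begin{cases}(b_0+b_1\sgn t)|t|^p,\quad(b_0,b_1)\ne0,&n\nmid p,\\
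b_0\sgn(t)^l|t|^p\log|t|,\quad b_0\ne0,&p=ln.\end{cases}
$$
\end{lemma}

\begin{proof}
If $V$ is not exceptional, take $Z(\zeta)=\zeta$ and $t=s$. Let $\alpha=\pi/n$, and write
$$
\psi(s)=g\big(\sgn(s)|s|^n\big)+(c_0+c_1\sgn s)|s|^p+S^{p+1},\qquad g(0)=0,
$$
with $c_0=c_1=0$ if $p_V=\infty$. If $p_V<\infty$, then $(c_0,c_1)\neq0$. When $p=ln$ we absorb multiples of $\sgn(s)^l|s|^p$ into $g$, so that the middle term is a multiple of $\sgn(s)^{l+1}|s|^p$. Define
$$
Z'=\exp\big(ig(-i\zeta^n)+F\big),\qquad
F=\begin{cases}c\,\zeta^p,\quad c\in\mathbb C,&n\nmid p,\\ c\,(-i\zeta^n)^l\log\zeta,\quad c\in\mathbb R,&p=ln.\end{cases}
$$
Since $Z'=1+O(|\zeta|^{1/2})$, the map $Z$ is injective near $0$. On the model rays $-i\zeta^n=\sgn(t)|t|^n$. We can choose $c$ so that $\Im F=(c_0+c_1\sgn t)|t|^p$ there; in the first case this uses $\sin p\alpha\ne0$. Then $b:=\Re F$ has the stated form.

The image of the model rays has arclength $s(t)=\int_0^te^{b}=t+S^\kappa$, and its turning angle is $g(\sgn(t)|t|^n)+\Im F=\psi(s(t))+S^\kappa$. Integrating, $z(s(t))$ differs from the image of the point $t$ by an element of $S^{\kappa+1}$. Finally, $e^b=1+b+S^\kappa$ because $2p\ge p+1$.
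\end{proof}

Let $w$ be harmonic and homogeneous of degree $q\in\mathbb C$ in $\zeta$. Denote by $w^\flat(t)$ and $w^\sharp(t)$ its value and its outward normal derivative on the model rays. By Lemma~\ref{l:coord}, on $\partial\PP$ we have
\begin{equation}\label{e:trace}
w=w^\flat+S^{\Re q+\kappa},\qquad\partial_\nu w=(1-b)w^\sharp+S^{\Re q-1+\kappa},\qquad\kappa<p+1 .
\end{equation}
We use $\iota=0$ for even and $\iota=1$ for odd functions, and put
$$
\lambda_0(q):=-q\tan\tfrac{\alpha q}2,\qquad\lambda_1(q):=q\cot\tfrac{\alpha q}2 .
$$
If $q\neq0$ is not a pole of $\lambda_\iota$, then a multiple $w$ of $|\zeta|^q\cos(q\arg\zeta)$ or $|\zeta|^q\sin(q\arg\zeta)$ satisfies
\begin{equation}\label{e:power}
w^\flat=\sgn(t)^\iota|t|^q,\qquad w^\sharp=\lambda_\iota(q)\sgn(t)^\iota|t|^{q-1}.
\end{equation}
The functions $h_k=h_{V,k}:=\Im\big((i\zeta^\mu)^k\big)$, $k\ge1$, have $h_k^\flat=0$ and parity $k-1$. Note that $h_1=\Re\zeta^\mu$ and $h_1^\sharp=-\mu|t|^{\mu-1}$.

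\subsection{The action of the DtN map}

We use the following form of Kondrat'ev's theorem~\cite{Ko}; see~\cite{MP} for the weighted H\"older scale. Near the tip of the straight sector, suppose that $v\in S^a$ for some $a\ge0$, that $\Delta v\in S^{\beta-2}$, and that the boundary values of $v$ lie in $S^\beta$, where $\beta>a$ and $\beta\notin\mu\mathbb N$. Then $v=\sum_{k\mu<\beta}c_kh_k+S^\beta$.

\begin{lemma}\label{l:expand}
Let $0<\beta<\mu+p+1$ and $\beta\notin\mu\mathbb N$. If $w$ is bounded and harmonic in $\PP$ near $V$, with boundary values in $S^\beta$, then $w=\sum_{k\mu<\beta}c_kh_k+S^\beta$ near $V$.
\end{lemma}

\begin{proof}
Choose $0<\kappa<p+1$ with $\mu+\kappa>\beta$. In the coordinate $\zeta$, a diffeomorphism of the form $\mathrm{id}+S^{\kappa+1}$ maps the straight sector onto $\PP$ near $V$. It changes $h_k$ by an element of $S^{k\mu+\kappa}\subset S^\beta$, and it turns the Laplacian into $\Delta+E$ with $E:S^a\to S^{a+\kappa-2}$. Rescaled elliptic estimates give $w\in S^0$. Repeated use of Kondrat'ev's theorem gives $w\in S^{\min(\mu,\beta)}$. Then $Ew\in S^{\beta-2}$, and one more application proves the lemma.
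\end{proof}

Let $\mc B\subset L^1(\partial\PP)$ be the space of functions of the form
\begin{equation}\label{e:B}
\sum_V\sum_{k\mu_V\le\gamma}c_{V,k}\,\chi_V\partial_\nu h_{V,k}+S^{\gamma-1+\e}\qquad\text{for some }\e>0 .
\end{equation}
Suppose that $f$ is smooth on the open sides and that, near each vertex, it is the normal derivative of a bounded harmonic function vanishing on the boundary. Then $f\in\mc B$ by Lemma~\ref{l:expand}. For instance, $\partial_\nu G(x,\cdot)\in\mc B$, and for $V\in\mc V_*$ its first coefficient is
\begin{equation}\label{e:green}
c_{V,1}=K_V(x)/\pi .
\end{equation}

\begin{lemma}\label{l:dtn}
Let $\Lambda$ be the DtN map of $\PP$.
\begin{enumerate}
\item If $f\in S^\beta$, where $0<\beta<\gamma$ and $\beta\notin\bigcup_V\mu_V\mathbb N$, then $\Lambda f\in S^{\beta-1}+\mc B$.
\item If $w$ is harmonic in $\zeta$, and is constant or homogeneous of degree $q$ with $\Re q>0$, then $\Lambda(\chi w)\in\chi\partial_\nu w+\mc B$.
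\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{l:expand} to the harmonic extension of $f$. For (2), the harmonic extension of $\chi w|_{\partial\PP}$ differs from $\chi w$, near each vertex, by a bounded harmonic function vanishing on the boundary.
\end{proof}

\section{Boundary estimates on eigenfunctions}

To treat all three theorems at once, let $\PP_0,\PP_1$ have isometric collars. For Theorems~\ref{t:main} and~\ref{t:half} take $\PP_0=\PP_1=\PP$. We write $\partial\PP$ for the common boundary, $\mc H_i$ and $\Lambda_i$ for the harmonic extension and DtN maps of $\PP_i$, and $q_i(f)=\int_{\PP_i}|\nabla\mc H_if|^2$. For $\theta\in[0,1]$, let $\Lambda_\theta$ be the self-adjoint operator of the form $q_\theta=(1-\theta)q_0+\theta q_1$ on $H^{1/2}(\partial\PP)$. Since $q_\theta+\|\cdot\|_{L^2}^2$ is equivalent to $\|\cdot\|^2_{H^{1/2}}$, the min-max principle shows that the eigenvalues of $\Lambda_\theta$ satisfy
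\begin{equation}\label{e:rough}
c(1+j)\le1+\sigma_j(\theta)\le C(1+j).
\end{equation}

If $\Lambda_\theta\phi=\sigma\phi$, then $u=(1-\theta)\mc H_0\phi+\theta\mc H_1\phi$ is harmonic in the collar and satisfies $\partial_\nu u=\sigma u$ weakly. So $u$ is smooth up to the open sides and H\"older continuous up to the whole boundary~\cite{Ni}, and $|u|\le\|\phi\|_{L^\infty}$.

A \emph{mode} is a real solution of $\Lambda_\theta\phi=\sigma\phi$ with $\theta\in[0,1]$, $\sigma\ge1$ and $\|\phi\|_{L^\infty}\le1$. All estimates below are uniform over modes, and $o(1)$ refers to $\sigma\to\infty$. The local De Giorgi--Nash--Moser estimate for the Neumann problem, on balls of radius comparable to $1/\sigma$, gives $\delta_0>0$ with
\begin{equation}\label{e:holder}
|\phi(x)-\phi(y)|\le C(\sigma|x-y|)^{\delta_0}.
\end{equation}
Let $\langle f,g\rangle=\int_{\partial\PP}fg\,ds$. The functions $f$ in Lemma~\ref{l:dtn} have $\nabla\mc H_if=O(\varrho^{\e-1})$, so Green's formula gives
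\begin{equation}\label{e:test}
\sigma\langle f,\phi\rangle=(1-\theta)\langle\Lambda_0f,\phi\rangle+\theta\langle\Lambda_1f,\phi\rangle .
\end{equation}

\subsection{Plane waves on the sides}

Descriptions of this type appear in~\cite{LPPS,GMW}. We need a pointwise one.

\begin{lemma}\label{l:wave}
On each side $I$, parametrized by arclength, there is $a_I\in\mathbb C$ with
$$
|a_I|\le C,\qquad\big|\phi(s)-\Re(a_Ie^{i\sigma s})\big|\le\frac C{1+\sigma\varrho}.
$$
\end{lemma}

\begin{proof}
Put $H:=\phi''+\sigma^2\phi$. We claim that
\begin{equation}\label{e:ode}
|H^{(k)}|\le C_k\sigma\varrho^{-1-k}\quad\text{where }\varrho\ge1/\sigma .
\end{equation}
Fix $x\in I$ with $r=\varrho(x)\ge1/\sigma$, dilate by $1/r$ about $x$, and put $\tau=\sigma r\geq 1$. In the dilated collar choose a smooth simply connected domain $\mc O$ whose boundary contains an arc of $I$ of fixed length centred at $x$. Since the sides are smooth up to their endpoints, we can take $\mc O$ from a compact family of smooth domains.

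The DtN map of $\mc O$ is $|D_s|+R$, where $R$ has a smooth kernel~\cite{Ed}. This kernel is bounded in $C^\infty$ over the family, by the Kellogg--Warschawski estimates for the Riemann map~\cite[Chapter 3]{Po}. The function $f=(|D_s|-\tau)u|_{\partial\mc O}$ is $O(\tau)$ in $H^{-1}$. On the arc it equals $-Ru$, which is $O(1)$ in $C^\infty$. By pseudolocality, $-(u''+\tau^2u)=(|D_s|+\tau)f$ is $O(\tau)$ in $C^\infty$ near $x$. Undoing the dilation gives~\eqref{e:ode}.

Now $w=\phi-\sigma^{-2}H$ satisfies $w''+\sigma^2w=-\sigma^{-2}H''=O(\sigma^{-1}\varrho^{-3})$. Duhamel's formula from the midpoint of $I$ gives $w=\Re(a_Ie^{i\sigma s})+O((\sigma\varrho)^{-2})$. This proves the estimate for $\varrho\ge1/\sigma$. Looking at one period near the midpoint shows that $|a_I|\le C$, and the estimate for $\varrho\le1/\sigma$ is then trivial. For bounded $\sigma$ one can take $a_I=0$.
\end{proof}

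Consequently,
\begin{equation}\label{e:norm}
\|\phi\|_{L^2}^2=\tfrac12\sum_I|I|\,|a_I|^2+o(1),
\end{equation}
and near each vertex
\begin{equation}\label{e:amp}
\phi(s)=\sum_{\iota=0,1}\sgn(s)^\iota\Re\big(a_{V,\iota}e^{i\sigma|s|}\big)+O\big((1+\sigma|s|)^{-1}\big).
\end{equation}
The two sides at $V$ have $|a_I|=|a_{V,0}\pm a_{V,1}|$.

\subsection{Pairings with conormal functions}

We first record the cancellation that occurs at a vertex of angle $\pi/n$. Fix $k\ge1$ and put $w_0=h_k$. For $1\le m\le n$, let $w_m$ be the homogeneous harmonic polynomial of degree $kn-m$ and parity $\iota\equiv k-1$ with $w_m^\flat=w_{m-1}^\sharp$. It exists because none of these degrees is a pole of $\lambda_\iota$. Since $\lambda_\iota((k-1)n)=0$, we have $w_n^\sharp=0$, and we set $w_{n+1}=0$. By~\eqref{e:trace},
$$
\partial_\nu w_m=w_{m+1}-b\,w_{m+1}^\flat+E_m,\qquad E_m\in S^{kn-m-1+\kappa}\text{ for all }\kappa<p+1 .
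$$
Applying~\eqref{e:test} and Lemma~\ref{l:dtn}(2) to $\chi w_1,\dots,\chi w_n$ in turn, we obtain
\begin{equation}\label{e:chain}
\langle\chi\partial_\nu h_k,\phi\rangle=\sum_{m=0}^n\sigma^{-m}\big\langle\chi(E_m-b\,w_{m+1}^\flat),\phi\big\rangle+\sum_{m=1}^n\sigma^{-m}\langle f_m,\phi\rangle,
\end{equation}
where each $f_m$ is a convex combination of two fixed elements of $\mc B$. The function $\chi(E_m-bw^\flat_{m+1})$ is bounded, and lies in $S^{\beta-m-1}$ for every $\beta<kn+p$.

\begin{lemma}\label{l:pair}
Consider the statements
\begin{align*}
(H_\beta):&\qquad\langle f,\phi\rangle=O(\sigma^{-\beta})\quad\text{for each }f\in S^{\beta-1},\\
(B_\beta):&\qquad\langle f,\phi\rangle=O(\sigma^{-\beta})\quad\text{for each }f\in\mc B.
\end{align*}
Then $(H_\beta)$ holds for $0<\beta<\gamma+1$, and $(B_\beta)$ holds for $\beta<\gamma$.
\end{lemma}

\begin{proof}
By the uniform boundedness principle, the constant in $(H_\beta)$ is controlled by a seminorm of $f$.

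\smallskip
\noindent Step 1: $(H_{\beta'})$ implies $(H_\beta)$ for $0<\beta<\beta'$. Split $f\in S^{\beta-1}$ with a smooth cutoff at $\varrho\sim1/\sigma$. The inner part is $O(\sigma^{-\beta})$ in $L^1$, and the outer part is $O(\sigma^{\beta'-\beta})$ in $S^{\beta'-1}$.

\smallskip
\noindent Step 2: $(H_\beta)$ holds for $0<\beta<1$. Split $f$ in the same way and apply Lemma~\ref{l:wave} to the outer part. The plane wave contributes $O(\sigma^{-\beta})$ after one integration by parts. The error contributes at most $C\sigma^{-1}\int_{1/\sigma}^\infty s^{\beta-2}ds=O(\sigma^{-\beta})$.

\smallskip
\noindent Step 3: for $0<\beta<\gamma$, $(H_\beta)$ and $(B_{\beta-1})$ imply $(B_\beta)$. In~\eqref{e:B}, the remainder and the terms from non-exceptional vertices lie in $S^{\beta-1}$. For the other terms use~\eqref{e:chain}. The first sum there is $O(\sigma^{-\beta})$ by $(H_{\beta-m})$, or by boundedness when $m\ge\beta$. The second is $O(\sigma^{-\beta})$ by $(B_{\beta-1})$.

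\smallskip
\noindent Step 4: for $0<\beta<\gamma$ outside $\bigcup_V\mu_V\mathbb N$, $(H_\beta)$ and $(B_\beta)$ imply $(H_{\beta+1})$. This follows from~\eqref{e:test} and Lemma~\ref{l:dtn}(1).

\smallskip
The statement $(B_\beta)$ is trivial for $\beta\le0$. Starting from Step 2 and alternating Steps 3 and 4, we obtain $(B_\beta)$ and $(H_{\beta+1})$ for all but finitely many $\beta\in(0,\gamma)$. Step 1 fills in the remaining values.
\end{proof}

\section{Mellin transforms at a corner}

\subsection{Limits of rescaled eigenfunctions}

Fix a vertex and define, for $\Re z>0$,
$$
J_\iota(z):=\tfrac12\sigma^z\big\langle\chi\sgn(s)^\iota|s|^{z-1},\phi\big\rangle .
$$
This function is holomorphic. By Lemma~\ref{l:pair} and the splitting in Step 1 of its proof, $|J_\iota(z)|\le C(1+|z|)^N$ on each closed substrip of $0<\Re z<\gamma+1$. If $0<\Re z<\gamma$ and $z$ is not a pole of $\lambda_\iota$, then
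\begin{equation}\label{e:rec}
J_\iota(z+1)=\lambda_\iota(z)J_\iota(z)+O_z(\sigma^{-\e}).
\end{equation}
To see this, let $w$ be as in~\eqref{e:power} with $q=z$. On $\partial\PP$,
$$
w=\sgn(s)^\iota|s|^z+S^{\Re z+1/2},\qquad\partial_\nu w=\lambda_\iota(z)\sgn(s)^\iota|s|^{z-1}+S^{\Re z-1/2}.
$$
Apply~\eqref{e:test} to $\chi w$, multiply by $\sigma^z/2$, and use Lemmas~\ref{l:dtn}(2) and~\ref{l:pair}.

Let $\mc U_\iota$ be the space of real continuous functions $U$ on $[0,\infty)$ with the following two properties.
\begin{enumerate}
\item[(i)] $U(s)=\Re(ae^{is})+O(1/s)$ as $s\to\infty$, for some $a=a(U)\in\mathbb C$.
\item[(ii)] The improper integral $M(z)=\int_0^\infty s^{z-1}U(s)\,ds$, $0<\Re z<1$, extends holomorphically to $0<\Re z<\frac32$, is polynomially bounded on closed substrips, and satisfies $M(z+1)=\lambda_\iota(z)M(z)$.
\end{enumerate}
The equation in (ii) extends $M$ meromorphically to $\mathbb C$. The extension is polynomially bounded in vertical strips for $|\Im z|\ge1$.

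\begin{lemma}\label{l:limit}
Every sequence of modes with $\sigma\to\infty$ has a subsequence along which, for some $U\in\mc U_\iota$,
$$
\tfrac12\big(\phi(s/\sigma)+(-1)^\iota\phi(-s/\sigma)\big)\to U(s),\qquad a_{V,\iota}\to a(U),\qquad J_\iota(z)\to M(z),
$$
locally uniformly in $s\ge0$ and in $0<\Re z<\gamma+1$.
\end{lemma}

\begin{proof}
The first two limits and property (i) follow from~\eqref{e:holder}, \eqref{e:amp} and the Arzel\`a--Ascoli theorem. The function $J_\iota(z)$ is the integral of $\chi(s/\sigma)s^{z-1}$ against the rescaled function. For $0<\Re z<1$, the part $s>R$ of this integral is $O_z(R^{\Re z-1})$, by~\eqref{e:amp} and an integration by parts. Hence $J_\iota\to M$ in this strip. Vitali's theorem extends the convergence to $0<\Re z<\gamma+1$. Since $\gamma>\frac12$, property (ii) follows from the bound on $J_\iota$ and~\eqref{e:rec}.
\end{proof}

\subsection{The difference equation}

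Put $\fm:=M/\Gamma$, so that
\begin{equation}\label{e:m}
\fm(z+1)=-\tan\tfrac{\pi z}{2\mu}\,\fm(z)\quad(\iota=0),\qquad\fm(z+1)=\cot\tfrac{\pi z}{2\mu}\,\fm(z)\quad(\iota=1).
\end{equation}

\begin{lemma}\label{l:mellin}
We have $\dim\mc U_\iota\le1$, and $a(U)=0$ implies $U=0$. Let $U\in\mc U_\iota$ with $|a(U)|=1$. If $\iota=1$, then $\fm(1)\ne0$. If $\iota=0$, then $\fm(0)=U(0)$ and $U(0)^2=\mu$. If $\iota=0$ and $\mu\notin\mathbb N$, then
\begin{equation}\label{e:products}
\fm(z)\fm(1-z)=\tfrac12\sin\pi z,\qquad\fm(z)\fm(z+\mu)=\tfrac12\sin\pi(z+\mu),
\end{equation}
and $2M(\mu)=\alpha U(0)/\Gamma(1-\mu)$.
\end{lemma}

\begin{proof}
The function $\lambda_\iota$ is even, and its only zero on the imaginary axis is the double zero of $\lambda_0$ at $0$. So $M(z)=M(z+1)/\lambda_\iota(z)$ is holomorphic on that axis, except at $0$ when $\iota=0$. In that case $zM(z)\to U(0)$ as $z\downarrow0$. Hence $\fm(0)=U(0)$ and $M(1+z)=-\frac\alpha2U(0)z+O(z^2)$.

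Let $U,\widetilde U\in\mc U_\iota$. The function $M(z)\widetilde M(1-z)$ has period $1$ because $\lambda_\iota$ is even, and it is holomorphic for $0\le\Re z<1$. It is therefore entire and polynomially bounded, hence constant. By (i) and the Riemann--Lebesgue lemma, on each vertical line in $0<\Re z<1$,
\begin{equation}\label{e:RL}
M(z)=\tfrac12\Gamma(z)\big(ae^{i\pi z/2}+\bar ae^{-i\pi z/2}\big)+o(1),\qquad|\Im z|\to\infty .
\end{equation}
Taking $\Re z=\frac12$, where $M(1-z)=\overline{M(z)}$, we find
\begin{equation}\label{e:const}
M(z)M(1-z)=\tfrac\pi2|a|^2 .
\end{equation}
If $a=0$, then $M=0$, and $U=0$ by uniqueness of the Fourier transform in the variable $\log s$. If $\widetilde U\ne0$, then $M/\widetilde M$ is a quotient of two constants, and is real. So some $U-c\widetilde U$ has zero Mellin transform, and vanishes by~\eqref{e:const}. Thus $\dim\mc U_\iota\le1$.

Now let $|a|=1$, and let $z\to0$ in~\eqref{e:const}. For $\iota=1$ we get $M(1)\ne0$. For $\iota=0$ we get $\frac\alpha2U(0)^2=\frac\pi2$. The first identity in~\eqref{e:products} is~\eqref{e:const} and the reflection formula for $\Gamma$.

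Let $\iota=0$ and $\mu\notin\mathbb N$. By~\eqref{e:m} and $\fm(1)=0$, the function $\fm$ is holomorphic for $-2\mu<\Re z<\mu+1$. So $\fm(z)\fm(z+\mu)$ is holomorphic for $-2\mu<\Re z<1$. It changes sign under $z\mapsto z+1$, so it is entire. It is $O(|z|^Ne^{\pi|\Im z|})$, so it is a linear combination of $e^{\pm i\pi z}$. It vanishes at $z=1-\mu$, and hence equals $c\sin\pi(z+\mu)$. At $z=(1-\mu)/2$ we have $z+\mu=1-z$ and $\sin\pi z=\cos(\pi\mu/2)\ne0$, so the first identity gives $c=\frac12$. Finally, $z=0$ gives $\fm(\mu)=U(0)\sin(\pi\mu)/(2\mu)$, which is the formula for $M(\mu)$.
\end{proof}

\begin{corollary}\label{c:sup}
Every mode satisfies $\|\phi\|_{L^\infty}\le C\|\phi\|_{L^2}$.
\end{corollary}

\begin{proof}
Otherwise there are modes with $\|\phi\|_{L^\infty}=1$ and $\|\phi\|_{L^2}\to0$. By~\eqref{e:holder}, $\sigma\to\infty$, and by~\eqref{e:norm} all amplitudes tend to zero. By Lemma~\ref{l:wave}, the maximum of $|\phi|$ is attained within $C/\sigma$ of a vertex. Lemma~\ref{l:limit} then produces $U\ne0$ with $a(U)=0$, contradicting Lemma~\ref{l:mellin}.
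\end{proof}

From now on modes are normalized in $L^2$; the preceding estimates remain valid. For each pair $e=(V,\iota)$, choose $U_e$ spanning the corresponding space $\mc U_\iota$, with $a(U_e)=e^{i\omega_e}$. (If the space is trivial, take $U_e=0$ and $\omega_e=0$; Lemma~\ref{l:weyl} will rule this out.) Put $A_e:=\Re(e^{-i\omega_e}a_e)$. Lemmas~\ref{l:limit} and~\ref{l:mellin}, applied to arbitrary subsequences, give
\begin{equation}\label{e:A}
a_e=A_e\,a(U_e)+o(1),\qquad J_\iota=A_eM_e+o(1),\qquad\phi(V)=A_{V,0}U_{V,0}(0)+o(1).
\end{equation}
The second relation holds locally uniformly in $0<\Re z<\gamma+1$, and so may be differentiated in $z$.

\subsection{A local Weyl law}

\begin{lemma}\label{l:weyl}
Fix $\theta$ and a real orthonormal eigenbasis $\{\phi_j\}$ of $\Lambda_\theta$. Then every $U_e$ is non-zero, and
$$
\Mean A_{j,e}A_{j,e'}=\delta_{ee'}/L .
$$
\end{lemma}

\begin{proof}
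Set $a_{j,e}=0$ when $\sigma_j<1$. Take $0\le\eta\in C_c^\infty(0,s_0)$, with $\eta\ne0$ and $s_0$ small. For $e=(V,\iota)$, let $g_{e,\tau}=\sgn(s)^\iota\eta(|s|)e^{-i\tau|s|}$ near $V$. By~\eqref{e:amp},
$$
\langle g_{e,\tau},\phi_j\rangle=a_{j,e}\hat\eta(\tau-\sigma_j)+\overline{a_{j,e}}\,\hat\eta(\tau+\sigma_j)+\langle g_{e,\tau},r_j\rangle,\qquad|r_j|\le\frac C{1+\sigma_j}.
$$
The last two terms tend to zero in $\ell^2_j$ as $\tau\to+\infty$, by~\eqref{e:rough}, the Riemann--Lebesgue lemma and dominated convergence. Parseval's identity therefore gives
\begin{equation}\label{e:parseval}
\sum_ja_{j,e}\overline{a_{j,e'}}\,|\hat\eta(\tau-\sigma_j)|^2\longrightarrow2\|\eta\|_{L^2}^2\delta_{ee'} .
\end{equation}
By~\eqref{e:norm}, $\sum_e|a_{j,e}|^2\ge c$ for large $j$. Since $\hat\eta(0)\ne0$, it follows that each unit interval contains a bounded number of eigenvalues.

Integrate~\eqref{e:parseval} over $\tau\in(\lambda,\lambda+T]$. Since $\hat\eta$ decays rapidly and $\int|\hat\eta|^2=2\pi\|\eta\|_{L^2}^2$, we obtain
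$$
\limsup_{\lambda\to\infty}\Big|\sum_{\lambda<\sigma_j\le\lambda+T}a_{j,e}\overline{a_{j,e'}}-\frac T\pi\delta_{ee'}\Big|\le C,
$$
with $C$ independent of $T$. Summing~\eqref{e:norm} over the same window shows that, for large $\lambda$, it contains $LT/\pi+O(1)$ eigenvalues. So a block of $N$ consecutive large indices differs in $O(1)$ elements from such a window with $T=\pi N/L$. Hence $\Mean a_{j,e}\overline{a_{j,e'}}=\delta_{ee'}/L$, and the lemma follows from~\eqref{e:A}.
\end{proof}

\section{The contribution of a single corner}

\begin{lemma}\label{l:corner}
Let $k\mu_V\le\gamma$. If $V\notin\mc V_*$ or $k\ge2$, then $\langle\chi\partial_\nu h_k,\phi\rangle=O(\sigma^{-\gamma-\e})$. If $V\in\mc V_*$, then there is $(D_0,D_1)\in\mathbb R^2\setminus\{0\}$, depending only on the germ of $\PP$ at $V$ and the choice of the $U_{V,\iota}$, such that
$$
\langle\chi\partial_\nu h_1,\phi\rangle=-\pi\sigma^{-\gamma}\big(D_0A_{V,0}+D_1A_{V,1}+o(1)\big).
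$$
If $V$ is not exceptional, then $D_0=U_{V,0}(0)/\Gamma(1-\mu)$ and $D_1=0$.
\end{lemma}

\begin{proof}
Step 1: non-exceptional vertices. Here $\gamma\le\mu$, so $k\mu\le\gamma$ forces $k=1$ and $\mu=\gamma$. We have $\partial_\nu h_1=-\mu|s|^{\mu-1}+S^{\mu-1/2}$. By Lemma~\ref{l:pair},
$$
\langle\chi\partial_\nu h_1,\phi\rangle=-2\mu\sigma^{-\mu}J_0(\mu)+O(\sigma^{-\mu-1/2}).
$$
The claim follows from~\eqref{e:A}, Lemma~\ref{l:mellin} and $\mu\alpha=\pi$.

\smallskip
\noindent Step 2: reduction at a vertex of angle $\pi/n$. By Lemma~\ref{l:pair}, the terms in~\eqref{e:chain} containing $E_m$ or $f_m$ are $O(\sigma^{-\gamma-\e})$. So are those containing $b$, unless $kn+p=\gamma$, that is, unless $k=1$ and $V\in\mc V_*$. Assume from now on that this is the case. Put
$$
P_k:=\prod_{i=1}^k\cot\frac{\pi i}{2n},\qquad0\le k\le n-1,
$$
and note that $P_k=P_{n-1-k}$. We have $w_1^\flat=-n|t|^{n-1}$ and $\lambda_0(n-i)=-(n-i)\cot\frac{\pi i}{2n}$. Hence $w_{n-k}^\flat=(-1)^{n-k}\frac{n!}{k!}P_k|t|^k$ for $0\le k\le n-1$. Replacing $t$ by $s$ in $bw_m^\flat$ produces an error of the same size as the others, so
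\begin{equation}\label{e:reduced}
\langle\chi\partial_\nu h_1,\phi\rangle=-\sum_{k=0}^{n-1}(-1)^{n-k}\frac{n!}{k!}P_k\,\sigma^{k+1-n}\big\langle\chi b(s)|s|^k,\phi\big\rangle+O(\sigma^{-\gamma-\e}).
\end{equation}

\smallskip
\noindent Step 3: values at the integers. Let $\fm_\iota=M_{V,\iota}/\Gamma$, and let all congruences be modulo $2$. At $z=ln+i$ with $1\le i\le n-1$, the multiplier in~\eqref{e:m} equals $-\tan\frac{\pi i}{2n}$ if $\iota\equiv l$, and $\cot\frac{\pi i}{2n}$ otherwise. At $z=ln$ it has a simple zero if $\iota\equiv l$, and a simple pole otherwise. By Lemma~\ref{l:mellin}, $\fm_0(0)\ne0$ and $\fm_1(1)\ne0$. Induction on $l\ge0$ therefore gives constants $C_{l,\iota}\ne0$ such that, at $z=ln+1+i$ with $0\le i\le n-1$,
\begin{equation}\label{e:values}
\begin{cases}\fm_\iota(z)=C_{l,\iota}P_i,&\iota\not\equiv l,\\
\fm_\iota(z)=0,\quad\fm_\iota'(z)=C_{l,\iota}(-1)^i/P_i,&\iota\equiv l.\end{cases}
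\end{equation}

\smallskip
\noindent Step 4: the case $p=ln$. Let $\iota\equiv l$ and $z=k+p+1$. Then
$$
\big\langle\chi b|s|^k,\phi\big\rangle=2b_0\sigma^{-z}\big(J_\iota'(z)-J_\iota(z)\log\sigma\big).
$$
We have $\lambda_\iota(p)=0$, and $\lambda_\iota$ has no pole at $p+1,\dots,p+n-1=\gamma-1$. So~\eqref{e:rec} gives $J_\iota(z)=O(\sigma^{-\e})$, and the logarithmic term is negligible. By~\eqref{e:A}, \eqref{e:reduced} and~\eqref{e:values}, the expansion holds with $D_{1-\iota}=0$ and with $D_\iota$ a non-zero multiple of
$$
\sum_{k=0}^{n-1}(-1)^kP_k\frac{(k+p)!}{k!}\,\fm_\iota'(k+p+1)=C_{l,\iota}\sum_{k=0}^{n-1}\frac{(k+p)!}{k!}\ne0 .
$$

\smallskip
\noindent Step 5: the case $p=ln+p'$ with $1\le p'\le n-1$. Now
$$
\big\langle\chi b|s|^k,\phi\big\rangle=2\sigma^{-k-p-1}\sum_\iota b_\iota J_\iota(k+p+1).
$$
So the expansion holds, and $D_\iota$ is a non-zero multiple of
$$
b_\iota\sum_{k=0}^{n-1}(-1)^kP_k\binom{k+p}p\fm_\iota(k+p+1).
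$$
By~\eqref{e:values}, only the terms with $k<n-p'$ survive if $\iota\not\equiv l$, and only those with $k\ge n-p'$ survive if $\iota\equiv l$. The sum is thus a non-zero multiple of $\sum_{k=0}^{n-1-d}(-1)^kP_kP_{k+d}Q(k)$, where
$$
d=p',\quad Q(k)=\binom{k+p}p\qquad\text{or}\qquad d=n-p',\quad Q(k)=\binom{k+d+p}p,
$$
respectively. In both cases $Q$ is positive and strictly increasing. The ratio $Q(k-1)/Q(k)$ is at most $1-\frac d{n-1}$ in the first case, since $p\ge d$. It is at most $\frac{n-1}{n-1+p}$ in the second, where $p\ge n-d$. If $\frac n3<d<\frac n2$, both bounds are below $\frac23$. By Lemma~\ref{l:sum}, the sum is non-zero for both values of $\iota$. Since $(b_0,b_1)\ne0$, we conclude that $(D_0,D_1)\ne0$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

For a mode $\phi$ and $V\in\mc V_*$, put $X_V:=D_0A_{V,0}+D_1A_{V,1}$ and $v_V:=D_0^2+D_1^2>0$. We claim that, for $i=0,1$ and uniformly over modes,
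\begin{equation}\label{e:interior}
\sigma^\gamma\mc H_i\phi=\sum_{V\in\mc V_*}X_VK_V^i+o(1)\quad\text{in }C^\infty_{\rm loc}(\PP_i).
\end{equation}
Indeed, let $G_i$ be the Green function of $\PP_i$, so that $\mc H_i\phi(x)=-\langle\partial_\nu G_i(x,\cdot),\phi\rangle$. By~\eqref{e:B}, \eqref{e:green} and Lemmas~\ref{l:pair} and~\ref{l:corner}, \eqref{e:interior} holds at each fixed $x$.

Next let $\varsigma$ be a finite signed measure on a compact set $Y\subset\PP_i$. The function $\int G_i(x,\cdot)\,d\varsigma(x)$ is harmonic near the boundary and vanishes on it, so its normal derivative lies in $\mc B$. The same lemmas show that $\sigma^\gamma\int\mc H_i\phi\,d\varsigma$ is bounded. By the uniform boundedness principle, $\sigma^\gamma\mc H_i\phi$ is bounded in $C(Y)$. Locally bounded harmonic functions which converge pointwise converge in $C^\infty_{\rm loc}$, and~\eqref{e:interior} follows.

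\begin{proof}[Proof of Theorem~\ref{t:main}]
The uniform bound follows from Corollary~\ref{c:sup} and the maximum principle. If $\gamma=\infty$, then~\eqref{e:interior} holds with an empty sum and an arbitrary finite exponent. Otherwise~\eqref{e:interior} is~\eqref{e:main}, and Lemma~\ref{l:weyl} gives~\eqref{e:mean}. If $V$ is not exceptional, then $X_V=\phi(V)/\Gamma(1-\mu)+o(1)$ by~\eqref{e:A}, and $D_0^2=\mu/\Gamma(1-\mu)^2$ by Lemma~\ref{l:mellin}. This gives~\eqref{e:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:half}]
We drop $V$ from the notation and first compute $\omega_0-\omega_1$. By~\eqref{e:RL} and Stirling's formula,
$$
\fm_\iota(z)\sim\tfrac12e^{-i\omega_\iota-i\pi z/2}\quad\text{as }\Im z\to+\infty
$$
on each vertical line with $\frac12\le\Re z<1$. For $\iota=0$, the first identity in~\eqref{e:products} and the symmetry $\fm_0(\bar z)=\overline{\fm_0(z)}$ extend this to $0<\Re z<1$. Then~\eqref{e:m} extends it to all $\Re z\notin\mathbb Z$. The second identity in~\eqref{e:products} now gives $e^{2i\omega_0}=-ie^{i\pi\mu/2}$.

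The product $\fm_0\fm_1$ is holomorphic for $0<\Re z<\frac32$, changes sign under $z\mapsto z+1$, and vanishes at $1$. As in Lemma~\ref{l:mellin}, it is a real multiple of $\sin\pi z$. Hence $e^{i(\omega_0+\omega_1)}=\pm i$, and
$$
\cos(\omega_0-\omega_1)=\pm\cos(\pi\mu/2)\ne0 .
$$

There is only one side, so $|a_0+a_1|=|a_0-a_1|$, that is, $\Re(a_0\overline{a_1})=0$. By~\eqref{e:A}, $A_{j,0}A_{j,1}\to0$, and by~\eqref{e:norm}, $A_{j,0}^2+A_{j,1}^2\to2/L$. Let $\mc J=\{j:A_{j,0}^2>1/L\}$. Then $A_{j,0}^2$ tends to $2/L$ along $\mc J$ and to $0$ along its complement. Since $\Mean A_{j,0}^2=1/L$, the set $\mc J$ has density $\frac12$. The theorem follows from~\eqref{e:interior}, because $X_j=D_0A_{j,0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Put $\mc W(f,g)=\int_\Sigma(f\partial_{\mathbf n}g-g\partial_{\mathbf n}f)\,ds$. Green's formula in the region between $\Sigma$ and the boundary gives
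$$
q_1(\phi)-q_0(\phi)=\mc W(\mc H_0\phi,\mc H_1\phi).
$$
The forms $q_\theta$ have a common domain and depend affinely on $\theta$. By analytic perturbation theory~\cite[Chapter VII, \S4]{Ka}, each $\sigma_j(\theta)$ is continuous and piecewise analytic. Moreover, for $\theta$ outside a countable set there is a real orthonormal eigenbasis of $\Lambda_\theta$ with $\sigma_j'(\theta)=q_1(\phi_j)-q_0(\phi_j)$ for all $j$. By~\eqref{e:interior}, uniformly in such $\theta$,
$$
\sigma_j(\theta)^{2\gamma}\sigma_j'(\theta)=\sum_{V,W\in\mc V_*}X_{j,V}X_{j,W}\,\mc W(K_V^0,K_W^1)+o(1).
$$
Integrating in $\theta$ and using~\eqref{e:rough} gives the upper bounds on $\Delta_j$. It also shows that $\sigma_j(\theta)/\sigma_j(0)\to1$ uniformly in $\theta$.

So the sequences $\sigma_j(0)^{2\gamma}\sigma_j'(\theta)$ are uniformly bounded. By Lemma~\ref{l:weyl}, for almost every $\theta$ their mean is the right-hand side of~\eqref{e:gap}. Fatou's lemma, applied to both limits in the definition of the mean, allows us to integrate in $\theta$. This proves~\eqref{e:gap}.

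Finally, let $\PP_i=\PP\setminus\overline{B(x_i,\delta)}$, and put $\xi=2\pi/\log(1/\delta)$. The difference $K_V-K_V^i$ is the bounded harmonic function on $\PP_i$ which equals $K_V$ on the circle and $0$ on $\partial\PP$. On the circle, $G(\cdot,x_i)=\xi^{-1}+O(1)$. The maximum principle therefore gives
$$
K_V^i=K_V-\big(\xi K_V(x_i)+O(\xi^2)\big)G(\cdot,x_i).
$$
The component of $\Sigma$ around the hole contributes nothing to $\mc W(K_V^0,K_V^1)$, since both functions vanish on the circle. The other components can be chosen independently of $\delta$, and over them $\mc W(K_V,G(\cdot,x))=-K_V(x)$ for $x=x_0,x_1$. Hence
$$
\mc W(K_V^0,K_V^1)=\xi\big(K_V(x_1)^2-K_V(x_0)^2\big)+O(\xi^2),
$$
which gives~\eqref{e:holes}.
\end{proof}

\appendix

\section{Non-vanishing of a cotangent sum}\label{a:sum}

Recall that $P_k=\prod_{i=1}^k\cot\frac{\pi i}{2n}=P_{n-1-k}$.

\begin{lemma}\label{l:sum}
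Let $1\le d\le n-1$ and $N=n-1-d$, and let $0<Q(0)<\dots<Q(N)$ be rational. If $\frac n3<d<\frac n2$, assume also that $Q(k-1)\le\frac23Q(k)$ for $1\le k\le N$. Then
$$
\sum_{k=0}^N(-1)^kP_kP_{k+d}Q(k)\ne0 .
$$
\end{lemma}

\begin{proof}
Put $\tau_k=(-1)^kP_kP_{k+d}/P_d$. Since $P_{k+d}=P_{N-k}$, we have $\tau_{N-k}=(-1)^N\tau_k$. With $\omega=e^{i\pi/n}$,
$$
\tau_0=1,\qquad\frac{\tau_k}{\tau_{k-1}}=\frac{(\omega^k+1)(\omega^{k+d}+1)}{(\omega^k-1)(\omega^{k+d}-1)}.
$$
So $\sum_k\tau_kQ(k)$ lies in $\mathbb Q(\omega)$, and it suffices to show that one of its Galois conjugates is non-zero. For $a$ coprime to $2n$, apply the automorphism $\omega\mapsto\omega^a$, and denote the images again by $\tau_k$. The symmetry is preserved, and
$$
\frac{\tau_k}{\tau_{k-1}}=-\cot\frac{ka\pi}{2n}\,\cot\frac{(k+d)a\pi}{2n}.
$$

\smallskip
\noindent Case 1: $n+d$ is odd. Write $d=2^\ell d'$ with $d'$ odd. If $n$ is even, then $\ell=0$ and we take $a=n+1$. If $n$ is odd, then $\ell\ge1$ and we take an odd $a$ with $2^\ell a\equiv1\pmod n$. In both cases $a$ is coprime to $2n$, and $2^\ell a=rn+1$ with $r$ odd. For $0<k<n$, the sign of $\cot\frac{ka\pi}{2n}$ is that of
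$$
\sin\tfrac{ka\pi}n=\sin\big(\pi2^{-\ell}(kr+\tfrac kn)\big).
$$
The zeros of $x\mapsto\sin(\pi2^{-\ell}x)$ are integers, so this is also the sign of $\sin\big(\pi2^{-\ell}(kr+\frac12)\big)$. Replacing $k$ by $k+d$ adds an odd multiple of $\pi$ to the last argument. Hence all the $\tau_k$ are positive, and so is the sum.

\smallskip
In the remaining cases $N$ is odd, and
$$
-\sum_{k=0}^N\tau_kQ(k)=\sum_{0\le k<N/2}\tau_kR_k,\qquad R_k:=Q(N-k)-Q(k).
$$
For $k<N/2$ the $R_k$ are positive and decreasing. If $\frac n3<d<\frac n2$, then also $R_k\le\frac23R_{k-1}$. We show that the right-hand side is positive. All indices below are less than $N/2$, so that $2k+d<n$.

\smallskip
\noindent Case 2: $n$ and $d$ are even. Take $a=n+1$. Then $\cot\frac{ka\pi}{2n}$ equals $\cot\frac{k\pi}{2n}$ for even $k$, and $-\tan\frac{k\pi}{2n}$ for odd $k$. So the $\tau_k$ alternate in sign, and for odd $k$,
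$$
|\tau_k|/\tau_{k-1}=\tan\tfrac{k\pi}{2n}\tan\tfrac{(k+d)\pi}{2n}<1 .
$$
Each negative term $\tau_kR_k$ is thus outweighed by its predecessor.

\smallskip
\noindent Case 3: $n$ and $d$ are odd. Take $a=n+2$, and put $T(x)=\tan\frac{\pi x}n$ and $k_0=\frac{n+1}2-d$. Then
$$
\frac{\tau_k}{\tau_{k-1}}=\begin{cases}y_k,&k\text{ odd},\\1/y_k,&k\text{ even},\end{cases}\qquad y_k:=T(k)\,T(k_0-\tfrac12-k).
$$
We have $|y_k|<1$, because $k+|k_0-\frac12-k|<\frac n2$. Also, $y_k>0$ exactly when $k<k_0$. If $k_0\le1$ or $k_0$ is odd, then negative terms occur only at odd $k$, and each is outweighed by its predecessor.

It remains to treat even $k_0\ge2$, in which case $d<\frac n2$. The negative terms are those with index $k_0+x$, $x=0,2,4,\dots$. For even $k\ge2$, the inequality $T(k-1)<T(k)$ gives
$$
\Big|\frac{\tau_k}{\tau_{k-2}}\Big|=\Big|\frac{y_{k-1}}{y_k}\Big|<\Big|\frac{T(k_0+\frac12-k)}{T(k_0-\frac12-k)}\Big| .
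$$
Taking $k=k_0$ yields $|\tau_{k_0}|<\tau_{k_0-2}$. Now let $x\ge2$ be even, and put $\rho_x=T(x-\frac12)/T(x+\frac12)<1$. Taking $k=k_0\pm x$ yields
\begin{equation}\label{e:reflect}
|\tau_{k_0+x}|<\rho_x|\tau_{k_0+x-2}|,\qquad\tau_{k_0-x-2}>\rho_x\tau_{k_0-x},
\end{equation}
the second inequality provided $x\le k_0-2$.

If $3d\le n$, then $N/2<2k_0$, so every negative term has $x\le k_0-2$. By~\eqref{e:reflect} and induction, $|\tau_{k_0+x}|<\tau_{k_0-2-x}$. Each negative term is thus outweighed by its own earlier positive term.

If $\frac n3<d<\frac n2$, then~\eqref{e:reflect} gives $|\tau_{k_0+x}|<\tau_{k_0-2}$ for all even $x\geq 0$. The negative terms therefore have total size at most
$$
\tau_{k_0-2}R_{k_0-2}\sum_{i\ge1}\big(\tfrac49\big)^i=\tfrac45\,\tau_{k_0-2}R_{k_0-2},
$$
and they are outweighed by the single term with index $k_0-2$.
\end{proof}

\end{document}
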